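\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\un}{\mathbf{1}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\SCor}{\mathbf{SCor}}
\newcommand{\ulMCor}{\underline{\mathbf{M}}\mathbf{Cor}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\MDM}{\mathbf{MDM}}
\newcommand{\ulMDM}{\underline{\mathbf{M}}\mathbf{DM}}
\newcommand{\SDM}{\mathbf{SDM}}
\newcommand{\TDM}{\mathbf{TDM}}
\newcommand{\Hom}{\operatorname{Hom}}
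\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\Nis}{\mathrm{Nis}}
\renewcommand{\o}{\mathrm{o}}
\newcommand{\ol}{\overline}
\newcommand{\bcube}{{\ol{\square}}}
\newcommand{\up}{\mathbin{\overline{+}}}
\newcommand{\lo}{\mathbin{\underline{+}}}
\newcommand{\by}{\xrightarrow}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\osi}{\xleftarrow{\sim}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{def-prop}[lemma]{Definition-Proposition}
\theoremstyle{remark}
\newtheorem{exs}[lemma]{Examples}
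\numberwithin{equation}{section}

\begin{document}
\title{Duality for motives with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Poincar\'e duality for motives with modulus. Over any perfect field, we construct a tensor triangulated category of motives in which the modulus may have either sign. It has internal Homs, all its objects are reflexive, and duality reverses the sign of the modulus. Under resolution of singularities, it contains the category $\MDM_\gm$ of Kahn, Miyazaki, Saito and Yamazaki as a full subcategory, and $\MDM_\gm$ and its dual together generate the motives of modulus triples. We deduce that $\MDM_\gm$ itself has internal Homs, and compute them on a blow-up of the product.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this paper is to prove a duality theorem for the motives with modulus of Kahn, Miyazaki, Saito and Yamazaki \cite{kmsy}. We work over a perfect field $k$ with integral coefficients, and put $\L=\Z(1)[2]$. The model is the following theorem of Voevodsky.

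\begin{Th}[{\cite[Th. 4.3.7]{voetri}}]\label{T1}
Assume resolution of singularities. Then $\DM_\gm$ has internal Homs. Writing $A^*=\uHom(A,\un)$, one has $A\simeq A^{**}$ and $\uHom(A,C)\simeq C\otimes A^*$. For $U$ smooth of pure dimension $d$, the dual of the motive of $U$ is $M^c(U)\otimes\L^{-d}$.
\end{Th}

In \cite{kmsy}, smooth varieties are replaced by \emph{modulus pairs} $\sX=(\ol\sX,\sX^\infty)$, where $\sX^\infty$ is an effective Cartier divisor with smooth complement $\sX^\o$, and $\A^1$ is replaced by $\bcube=(\P^1,\infty)$. After inverting $\L$, proper pairs give a category $\MDM_\gm$, and arbitrary pairs a larger one $\ulMDM_\gm$. Theorem \ref{T1} does not carry over: morphisms to the Tate objects only see $\sX^\o$ \cite[Cor. 6.3.6]{kmsy}, so a dual formed in $\MDM_\gm$ forgets the multiplicities of $\sX^\infty$. The introduction of \cite{kmsy} asks for a larger category, built on varieties with two divisors subject to opposite modulus conditions. We construct such a category and prove duality in it.

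A \emph{modulus triple} $(\ol X,D^+,D^-)$ will be a proper scheme with two disjoint effective Cartier divisors. It is convenient to retain only the complement $U$ of the divisors and the function $\phi=v(D^+)-v(D^-)$ on the points of $U$ with values in valued fields. Allowing $\phi$ to take infinite and infinitesimal values, we arrive at the notion of a \emph{signed pair} $T=(U,\phi)$ (Definition \ref{d.pair}). It covers non-proper modulus pairs and varieties with compact supports as well. We put $T^\vee=(U,-\phi)$.

On a product, a positive and a negative modulus may cancel at the boundary. The tie can be broken in two ways, which gives \emph{two} tensor products $\otimes$ and $\odot$. They agree on modulus pairs. Complexes of correspondences between smooth signed pairs, modulo Mayer--Vietoris type relations and $\bcube$-invariance and with $\L$ inverted, lead to a triangulated category $\SDM_\gm$ carrying both products (\S\ref{s.cat}). Our main result does not use resolution of singularities.

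\begin{Th}[see Theorem \ref{t.dual}]\label{T2}
The tensor category $(\SDM_\gm,\otimes)$ has internal Homs. For all objects $A,C$ one has
\[A\iso A^{**},\qquad \uHom(A,C)\simeq C\odot A^*.\]
If $T=(U,\phi)$ is a signed pair with $U$ smooth of pure dimension $d$, then
\[M(T)^*\simeq M(T^\vee)\otimes\L^{-d}.\]
\end{Th}

Thus all of Theorem \ref{T1} survives, provided that one $\otimes$ is replaced by $\odot$. This replacement is necessary (Proposition \ref{p.nonrigid}). The next theorem shows that nothing is lost in passing to $\SDM_\gm$. Let $\TDM_\gm$ be the thick subcategory generated by the Tate twists of the motives of triples with $U$ smooth.

\begin{Th}[see Theorems \ref{t.ff} and \ref{t.triples}]\label{T3}
Assume resolution of singularities, for example $\operatorname{char}k=0$.\\
a) The tensor functor $\ulMDM_\gm\to\SDM_\gm$ is fully faithful.\\
b) $\TDM_\gm$ is stable under $\otimes$, $\odot$ and $\uHom$. It is the smallest thick subcategory which contains $\MDM_\gm$ and is stable under duality, and
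\[M(\ol X,D^+,D^-)^*\simeq M(\ol X,D^-,D^+)\otimes\L^{-d}\]
for $\ol X$ of pure dimension $d$.
\end{Th}

As an application we obtain a theorem whose statement involves only the category of \cite{kmsy}.

\begin{Th}[see Theorem \ref{t.ihom}]\label{T4}
Assume resolution of singularities. Then $\MDM_\gm$ has internal Homs. Let $\sX,\sY$ be proper modulus pairs, $\sX$ of pure dimension $d$. Let $B\to\ol\sX\times\ol\sY$ be a strict normal crossing compactification of $\sX^\o\times\sY^\o$ on which $\sY^\infty-\sX^\infty$ pulls back to a difference $D^+-D^-$ of disjoint effective divisors. Then
\[\uHom(M(\sX),M(\sY))\simeq M(B,\partial;D^+)\otimes\L^{-d}.\]
Here $M(B,\partial;D^+)$ is the motive of $(B,D^+)$ relative to the union $\partial$ of the boundary components not contained in $|D^+|$.
\end{Th}

The key to Theorem \ref{T2} is an excision property: the motive of $(U,\phi)$ with supports in a closed subset $Z$ depends on $\phi$ only through its restriction to $Z$ (Lemma \ref{l.exc}). On the diagonal of $T\otimes T^\vee$ the two moduli cancel, so Voevodsky's class of the diagonal gives a pairing $M(T)\otimes M(T^\vee)\to\L^d$, however singular the boundary may be.

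\subsection*{Relationship with previous work}
The use of two divisors goes back to Binda \cite{binda} and to Ivorra and Yamazaki \cite{iy1,iy2}, and non-effective moduli appear in Miyazaki's work \cite{miy}. Kahn and Miyazaki \cite{kami} developed categories of modulus triples with a view to motivic applications. Our category of correspondences is defined differently, and we do not compare the two. Duality statements with multiplicities were known for particular cohomology theories, such as mixed Hodge structures with modulus \cite{iy2} and Hodge--Witt sheaves with modulus (see \cite{krma}). Motivic Poincar\'e duality is known in the logarithmic setting \cite{park}, where the boundary carries no multiplicities. We know of no earlier duality theorem in a triangulated category of motives with modulus.

Several ideas are borrowed. Quasi-finite cycles as a model for compact supports come from \cite{fv,voetri}, and so does the strategy of Theorem \ref{t.ff} (1); its geometric input here is the blow-up theorem of Kelly and Saito \cite{kesa}. Duality via the class of the diagonal is classical (compare \cite[\S 6.7]{bv}). The valuative view of modulus pairs is that of \cite{temkin,kemi1}. The two additions imitate Moreau's on the extended real line \cite{moreau}. The formal structure in Theorem \ref{T2} is that of a $*$-autonomous, or Grothendieck--Verdier, category \cite{barr,cs,bd}.

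\subsection*{Perspectives}
Higher Chow groups with modulus map to the motivic cohomology of negative pairs (Proposition \ref{p.chow}). We do not prove that this map becomes an isomorphism after sheafification. We also prove no cancellation theorem, so Theorems \ref{T2} and \ref{T4} concern the categories in which $\L$ is inverted.

\subsection*{Organisation of this paper}
Section \ref{s1} introduces signed pairs and their correspondences. Section \ref{s2} constructs their motives and proves purity. Duality is proven in Section \ref{s3}, and the comparison with \cite{kmsy} in Section \ref{s4}. Section \ref{s5} contains the applications. Two formal lemmas are placed in Appendix \ref{sA}.

\subsection*{Notation and terminology}
$\Sch$ is the category of separated $k$-schemes of finite type. A \emph{valued field} $(K,\sO)$ is an algebraically closed field $K\supset k$ with a valuation ring $\sO\supset k$ of $K$, possibly $K$ itself. Its valuation is $v$ and its value group is $\Gamma_\sO$. For $U\in\Sch$ we have $U(\sO)\subset U(K)$.

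A modulus pair $\sX$ is \emph{ls} if $\ol\sX$ is smooth and $|\sX^\infty|$ has strict normal crossings. A \emph{tower} over an ls pair is a finite sequence of blow-ups along smooth connected nowhere dense centres having normal crossings with the modulus, the modulus being pulled back at each step. \emph{Resolution of singularities} means the following two statements, which hold in characteristic $0$ by Hironaka's theorems (see \cite[Ch. 3]{kollar}).
\begin{description}
\item[(RS1)] If $X\in\Sch$ is reduced and $U\subset X$ is a smooth dense open subset, there is a proper birational $X'\to X$, an isomorphism over $U$, with $X'$ smooth and $X'-U$ a strict normal crossing divisor.
\item[(RS2)] If $\sX$ is ls, every proper birational morphism to $\ol\sX$ is dominated by a tower.
\end{description}

For $X$ smooth and $Z\subset X$ closed of pure codimension $c$, let $M^V_Z(X)\in\DM_\gm^\eff$ be the class of the complex $[X-Z\to X]$. The comparison with higher Chow groups \cite[Th. 19.1]{mvw} and localisation give
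\begin{equation}\label{eq.pur}
\Hom(M_Z^V(X),\L^c[q])=
\begin{cases}
\text{the free group on the components of $Z$},&q=0,\\
0,&q\neq0,
\end{cases}
\end{equation}
compatibly with the pull-back of cycles.

\section{Signed pairs}\label{s1}

\subsection{Two additions}
Let $\Gamma$ be a totally ordered abelian group. Put $\Lambda(\Gamma)=\Gamma\sqcup\{\pm\eps,\pm\infty\}$, ordered by
\[-\infty<\Gamma_{<0}<-\eps<0<\eps<\Gamma_{>0}<+\infty .\]
Set $\st(\pm\eps)=0$, and $\st(\gamma)=\gamma$ for $\gamma\in\Gamma$.

\begin{defn}
The \emph{upper sum} $a_1\up\cdots\up a_n$ is given by the first of the following rules which applies:
\begin{enumerate}
\item $+\infty$, if some $a_i$ is $+\infty$;
\item $-\infty$, if some $a_i$ is $-\infty$;
\item $\sum\st(a_i)$, if this is nonzero;
\item $\eps$, if some $a_i>0$;
\item $-\eps$, if some $a_i<0$;
\item $0$.
\end{enumerate}
The \emph{lower sum} is $a\lo b=-((-a)\up(-b))$.
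\end{defn}

\begin{lemma}\label{l.sums}
Both sums are commutative, associative and monotone, with unit $0$. A sum is $0$ only if all its terms are. Moreover
\begin{gather}
a\up b\ge c\iff a\ge c\lo(-b),\label{eq.res}\\
a\up(b\lo c)\ge(a\up b)\lo c.\label{eq.dist}
\end{gather}
\end{lemma}

\begin{proof}
The outcome of the rules is unchanged if two terms are replaced by their upper sum. (If the $\st(a_i)$ add up to $0$ without all vanishing, one of them is positive.) This gives associativity. By inspection, $a\up b\ge0$ if and only if $a\ge-b$. Hence both sides of \eqref{eq.res} are equivalent to $a\up b\up(-c)\ge0$. Monotonicity follows from \eqref{eq.res}. So does $(b\lo c)\up(-c)\ge b$; adding $a$ and using \eqref{eq.res} again yields \eqref{eq.dist}.
\end{proof}

\subsection{Modulus functions}
Let $U\in\Sch$. A condition on a valued field $(K,\sO)$ and a point $x\in U(K)$ is \emph{constructible} if it is a finite Boolean combination of conditions ``$x\in U'(K)$ and $v(f(x))\ge v(g(x))$'', with $U'\subset U$ open and $f,g$ regular on $U'$. The condition $x\in U(\sO)$ is an example.

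\begin{defn}\label{d.pair}
A \emph{modulus function} on $U$ assigns to each valued field $(K,\sO)$ and each $x\in U(K)$ an element $\phi(x)=\phi(x,\sO)\in\Lambda(\Gamma_\sO)$, subject to three conditions.
\begin{description}
\item[(M1)] $\phi(x,\sO)=0$ if and only if $x\in U(\sO)$.
\item[(M2)] Let $\sO\subset\sO'\subset K$, let $\mathfrak m'$ be the maximal ideal of $\sO'$, and let $x\in U(\sO')$ have reduction $\bar x$. Then $\phi(x,\sO)=\phi(\bar x,\sO/\mathfrak m')$, via $\Gamma_{\sO/\mathfrak m'}\subset\Gamma_\sO$.
\item[(M3)] There are finitely many constructible conditions, covering all cases, under each of which $\phi(x)$ is either one of the constants $\pm\eps,\pm\infty$, or $v(f(x))$ for a fixed unit $f$ on an open subset containing $x$.
\end{description}
We call $T=(U,\phi)$ a \emph{signed pair} with \emph{interior} $U$. It is \emph{smooth} if $U$ is.
\end{defn}

By (M3), $\phi$ is compatible with extensions of valued fields.

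\begin{exs}\label{ex.pairs}
a) Let $\eps_U(x)$ be $0$ if $x\in U(\sO)$ and $\eps$ otherwise. We write $U^+=(U,\eps_U)$ and $U^-=(U,-\eps_U)$. Condition (M2) holds because a point $x\in U(\sO')$ lies in $U(\sO)$ if and only if $\bar x\in U(\sO/\mathfrak m')$. The same remark applies to b) and c).

b) A modulus pair $\sX$ defines a signed pair $(\sX^\o,\phi_\sX)$, again denoted by $\sX$. Here $\phi_\sX(x)$ is the valuation of a local equation of $\sX^\infty$ if $x\in\ol\sX(\sO)$, and $+\infty$ otherwise. More generally, for any $f:Y\to\ol\sX$ in $\Sch$ we define $\sX|Y$. Its interior is $f^{-1}(\sX^\o)$, and its function is $\phi_\sX(f(y))$ if $y\in Y(\sO)$ and $+\infty$ otherwise. If $(Y,f^*\sX^\infty)$ is a modulus pair, it coincides with $\sX|Y$.

c) A modulus triple $(\ol X,D^+,D^-)$ defines the signed pair with interior $\ol X-|D^+|-|D^-|$ and function $v(D^+)-v(D^-)$. Condition (M1) holds because the divisors are disjoint.
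\end{exs}

The maximum of two modulus functions on $U$ is a modulus function. For $T=(U,\phi)$ and $T'=(U',\phi')$, Lemma \ref{l.sums} shows that
\[T^\vee=(U,-\phi),\quad T\otimes T'=(U\times U',\phi\up\phi'),\quad T\odot T'=(U\times U',\phi\lo\phi')\]
are signed pairs. For $f:X\to U$ in $\Sch$ we put
\[X_T=(X,\phi_X),\qquad \phi_X=\eps_X\lo(\phi\circ f).\]
Thus $\phi_X(x)=\phi(f(x))$, except that $\phi_X(x)=\eps$ when $f(x)\in U(\sO)$ and $x\notin X(\sO)$. We have $U_T=T$, $Y_{X_T}=Y_T$ and $X_T\odot T'=(X\times U')_{T\odot T'}$. By (M1), any modulus function $\chi$ on $X$ satisfies
\begin{equation}\label{eq.min}
\chi(x)\ge\phi(f(x))\iff\chi(x)\ge\phi_X(x).
\end{equation}

\subsection{Correspondences}
For $U,V\in\Sch$, let $z(U,V)$ be the group $z_{\mathrm{equi}}(U\times V/U,0)$ of Suslin and Voevodsky. We recall its properties from \cite[\S\S 3.2--3.7]{sv1}. The support $|\alpha|$ of $\alpha\in z(U,V)$ is quasi-finite over $U$. For a field $F$ and $x\in U(F)$ there is a zero-cycle $\alpha(x)$ on $V_F$, supported in the fibre of $|\alpha|$, and these zero-cycles determine $\alpha$. Closed subschemes which are flat and quasi-finite over $U$ define elements of $z(U,V)$. If $U$ is smooth, $z(U,V)$ is free on the integral closed subschemes which are quasi-finite and dominant over a component of $U$. Finally, relative cycles admit proper push-forwards, external products and a correspondence homomorphism, all compatible with base change.

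\begin{def-prop}
Let $T=(U,\phi)$ and $T'=(V,\psi)$. A cycle $\alpha\in z(U,V)$ is \emph{admissible} if $\phi(x)\ge\psi(y)$ for every valued field $(K,\sO)$ and every $(x,y)\in|\alpha|(K)$. Signed pairs and admissible cycles form an additive category $\SCor$, in which
\begin{equation}\label{eq.comp}
(\beta\circ\alpha)(x)=\sum n_y\,\beta(y)\quad\text{if}\quad\alpha(x)=\sum n_y[y],\ x\in U(K).
\end{equation}
\end{def-prop}

\begin{proof}
Let $\beta$ be admissible from $T'$ to $(W,\chi)$. The correspondence homomorphism gives a relative cycle on $U\times V\times W$ over $U$, supported in $|\alpha|\times_V|\beta|$. On this scheme $\phi(x)\ge\psi(y)\ge\chi(w)$. If $x$ and $w$ are $\sO$-points, then $\psi(y)=0$, so $y$ is an $\sO$-point too. Hence $|\alpha|\times_V|\beta|$ is proper over $U\times W$, and we define $\beta\circ\alpha$ by push-forward. It is admissible and satisfies \eqref{eq.comp}, which implies associativity. Direct sums are disjoint unions.
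\end{proof}

A morphism $f:U\to V$ is admissible if and only if $\phi\ge\psi\circ f$. We shall also use the transpose ${}^tj\in z(X,U)$ of an open immersion $j:U\to X$. It sends $x$ to $[x]$ if $x\in U$, and to $0$ otherwise.

By monotonicity, $\otimes$ and $\odot$ are symmetric monoidal structures on $\SCor$, with common unit $\un=(\Spec k,0)$. By \eqref{eq.dist}, the identity of the interiors defines natural transformations
\[\delta:R\otimes(S\odot T)\to(R\otimes S)\odot T,\qquad \mu:R\otimes T\to R\odot T,\]
the second being the case $S=\un$ of the first. Two parallel composites of $\delta$'s and constraints agree as soon as they induce the same permutation of the factors. Both $\delta$ and $\mu$ are identities when $R=X^+$ with $X$ proper.

\begin{lemma}\label{l.generic}
Admissibility of $\alpha$ can be tested on the $K$-points lying over generic points of $|\alpha|$.
\end{lemma}

\begin{proof}
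Let $z$ be a point of a component $Z$ of $|\alpha|$, with a valuation on $k(z)$. Choose a valuation ring $\sO'$ of an algebraic closure of $k(Z)$ which dominates $\sO_{Z,z}$. Extend the given valuation to the residue field of $\sO'$, and let $\sO\subset\sO'$ be the composite valuation ring. By (M2), the inequality at the generic point for $\sO$ is the inequality at $z$.
\end{proof}

Let $\ulMCor$ be the category of modulus correspondences \cite[1.1.2]{kmsy}.

\begin{prop}\label{p.mcor}
Example \ref{ex.pairs} b) defines a fully faithful functor $\iota:\ulMCor\to\SCor$, which is monoidal for both $\otimes$ and $\odot$.
\end{prop}

\begin{proof}
Let $Z\subset\sX^\o\times\sY^\o$ be integral, closed, quasi-finite and dominant over a component. Let $\ol Z$ be its closure in $\ol\sX\times\ol\sY$. Suppose that $\phi_\sX\ge\phi_\sY$ on $Z$. By the valuative criterion, $Z$ is finite over $\sX^\o$ and $\ol Z$ is proper over $\ol\sX$. Divisorial valuations show that $\sX^\infty\ge\sY^\infty$ on the normalisation $\ol Z^N$. So $Z$ is a modulus correspondence.

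Conversely, let $Z$ be a modulus correspondence and $(x,y)\in Z(K)$. We may assume $x\in\ol\sX(\sO)$. Then $(x,y)\in\ol Z(\sO)$, and this point lifts to $\ol Z^N(\sO)$ since $K$ is algebraically closed. Hence $\phi_\sX(x)\ge\phi_\sY(y)$. Monoidality is clear, as both sums are the usual one on $\Gamma_{\ge0}\cup\{+\infty\}$.
\end{proof}

Similarly, morphisms $X^+\to Y^+$ are the finite correspondences from $X$ to $Y$. We write $\Cor_{\Sch}$ for the full subcategory of the $X^+$, $X\in\Sch$. It contains Voevodsky's category $\Cor$. On the other hand $\SCor(X^+,U^-)=z(X,U)$, so $U^-$ plays the r\^ole of $U$ with compact supports.

\section{Motives of signed pairs}\label{s2}

\subsection{Locally acyclic complexes}
The Mayer--Vietoris relations have to be stable under both tensor products. We obtain this by defining them through stalks.

\begin{defn}
A \emph{point} $P$ consists of
\begin{enumerate}
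\item a valued field $(K,\sO)$, with a subfield $F\supset k$ such that $K/F$ is algebraic and $\sO\cap F$ is henselian;
\item for each ring $\sO'$ with $\sO\subset\sO'\subset K$, a downward closed subset $I(\sO')\subset\Lambda(\Gamma_{\sO'})$.
\end{enumerate}
It is \emph{effective} if $0\in I(\sO')$ for all $\sO'$. For $T=(U,\phi)$ put
\[T(P)=\{x\in U(K)\mid\phi(x,\sO')\in I(\sO')\text{ for all }\sO'\}.\]
This set is stable under $\operatorname{Aut}(K/F)$. The \emph{stalk} $T_P$ is the free abelian group on the closed points of $U_F$ whose $K$-points lie in $T(P)$. By \eqref{eq.comp}, $T\mapsto T_P$ is an additive functor on $\SCor$. A bounded complex in $\SCor$ is \emph{locally acyclic} if all its stalks are acyclic.
\end{defn}

\begin{lemma}\label{l.ideal}
If $C$ is locally acyclic, so are $C\otimes T$ and $C\odot T$ for every signed pair $T$. If $C$ is acyclic at effective points, so is $C\otimes X^+$ for $X$ proper.
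\end{lemma}

\begin{proof}
Let $T=(U,\phi)$. Sorting closed points according to their image $y$ in $U_F$ gives $(R\otimes T)_P=\bigoplus_yR_{P_y}$, naturally in $R\in\SCor$. Here $P_y$ has the field $F(y)\subset K$ and the subsets $\{a\mid a\up\phi(y,\sO')\in I(\sO')\}$, which are downward closed. The same holds for $\odot$, with $\lo$. If $\phi=0$ and $P$ is effective, then $P_y$ is effective.
\end{proof}

\begin{lemma}\label{l.cdh}
Let $T=(U,\phi)$ be a signed pair and $\sX$ a modulus pair. The functors $Y\mapsto Y_T$ on $\Sch/U$ and $Y\mapsto\sX|Y$ on $\Sch/\ol\sX$ carry elementary Nisnevich squares and abstract blow-up squares to squares with locally acyclic total complex.
\end{lemma}

\begin{proof}
In the second case put $T=\sX$. Fix a point $P$. A point $y\in Y(K)$ can contribute to the stalk only if its image $u$ lies in $T(P)$. It then contributes if and only if $y\in Y(\sO')$ for all $\sO'$ in a set which depends only on $u$. In the first case this set is defined by $u\in U(\sO')$ and $\eps\notin I(\sO')$, in the second by $+\infty\notin I(\sO')$. Let $R$ be the intersection of $K$ and these rings. As $Y$ is quasi-compact, the condition reads $y\in Y(R)$.

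Consider a square given by an immersion $A\to X$ and a morphism $Y\to X$. The stalk of its total complex is a direct sum indexed by the contributing closed points $x$ of $X_F$. If $x\in A(R)$, the maps induced by $A\to X$ and $A\times_XY\to Y$ are bijective on the parts over $x$. Otherwise $A$ and $A\times_XY$ contribute nothing over $x$, and it suffices to see that $x$ has exactly one lifting to $Y(R)$, defined over $F(x)$. For an abstract blow-up this holds because $Y\to X$ is proper and is an isomorphism at $x$. For a Nisnevich square, the closed point of $\Spec R$ maps to $X-A$ and $R$ is henselian, so there is a unique lifting. It is separable over $F(x)$ and invariant under $\operatorname{Aut}(K/F(x))$.
\end{proof}

For $T=(U,\phi)$ and $Z\subset U$ closed, define the complex
\[M_Z(T)=[(U-Z)_T\to T],\]
with $T$ in degree $0$.

\begin{lemma}[Excision of the modulus]\label{l.exc}
Let $\phi\ge\phi'$ be modulus functions on $U$ which agree on all $K$-points of $Z$. Then the cone of $M_Z(U,\phi)\to M_Z(U,\phi')$ is locally acyclic.
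\end{lemma}

\begin{proof}
Let $T=(U,\phi)$. At a point $P$, the map $(U-Z)_T\to T$ is injective. Its cokernel is spanned by the $x\in T(P)$ with the following property: for some $\sO'$ such that $\sO'=K$ or $\eps\notin I(\sO')$, one has $x\in U(\sO')$ and the reduction $\bar x$ lies in $Z$. This property does not involve $\phi$. If $x$ has it, then $\phi(x,\sO'')=\phi'(x,\sO'')$ for every $\sO''\supset\sO$. Indeed, both sides vanish if $\sO''\supset\sO'$, and by (M2) both can be computed at $\bar x$ if $\sO''\subset\sO'$. So the cokernels for $\phi$ and $\phi'$ coincide.
\end{proof}

\subsection{The categories of motives}\label{s.cat}

\begin{defn}
Let $\sS$ be the pseudo-abelian envelope of the quotient of $K^b(\SCor)$ by the thick subcategory generated by
\begin{description}
\item[(LA)] the locally acyclic complexes;
\item[(CI)] the complexes $[T\otimes\bcube\to T]$, $T\in\SCor$.
\end{description}
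We write $M(T)$ for the image of $T$ in $\sS$. Let $\SDM_\gm^\eff\subset\sS$ be the thick subcategory generated by the motives of smooth signed pairs.
\end{defn}

Singular interiors serve only as auxiliary objects. To handle them, let $\sD$ be the pseudo-abelian envelope of the quotient of $K^b(\Cor_{\Sch})$ by $\A^1$-invariance and elementary Nisnevich squares.

\begin{prop}\label{p.basic}\
\begin{enumerate}
\item The products $\otimes,\odot$ and the transformations $\delta,\mu$ descend to $\sS$ and to $\SDM_\gm^\eff$.
\item For $T=(U,\phi)$ and $X\in\Sch/U$, we have $M((X\times\A^1)_T)\iso M(X_T)$.
\item $X\mapsto X^+$ induces a triangulated functor $\sD\to\sS$, monoidal for both products. The functor $\DM_\gm^\eff\to\sD$ is fully faithful.
\item $\iota$ induces a tensor triangulated functor $\iota:\ulMDM_\gm^\eff\to\SDM_\gm^\eff$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In view of Lemma \ref{l.ideal}, it remains to see that $p:(R\otimes\bcube)\odot T\to R\odot T$ becomes invertible. It has the zero section $i_0$. Multiplication is a morphism $\bcube\otimes\bcube\to\bcube$ \cite[Lemma 5.1.1]{kmsy}, and
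\[\bcube\otimes((R\otimes\bcube)\odot T)\by{\delta}(\bcube\otimes R\otimes\bcube)\odot T\to(R\otimes\bcube)\odot T\]
is a $\bcube$-homotopy between $i_0p$ and the identity.

(2) Multiplication $\bcube\otimes(\A^1)^+\to(\A^1)^+$ is admissible, so $M((\A^1)^+)\simeq\un$. Now $(X\times\A^1)_T=X_T\odot(\A^1)^+$.

(3) The first claim follows from (2) and Lemma \ref{l.cdh} with $T=\un$. For the second we apply Lemma \ref{l.restr} to $\Cor\subset\Cor_{\Sch}$. For any $X\in\Sch$, the map $\Z_{\mathrm{tr}}(X\times\A^1)\to\Z_{\mathrm{tr}}(X)$ of presheaves on $\Cor$ is an $\A^1$-homotopy equivalence. An elementary Nisnevich square in $\Sch$ gives an exact sequence of the Nisnevich sheaves $\Z_{\mathrm{tr}}(-)$ \cite[\S 4.3]{sv1}. So both relations vanish in $\DM^\eff$. (As $k$ is perfect, $\DM_\gm^\eff$ may be defined with Nisnevich squares; see \cite[\S 3.1, Rem. 4.5.1]{kmsy}.)

(4) The Mayer--Vietoris relations of \cite[Def. 3.1.1]{kmsy} are locally acyclic by Lemma \ref{l.cdh}.
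\end{proof}

The object $\L$ is the reduced motive of $(\P^1)^+=(\P^1,\emptyset)$, so $\L\otimes-=\L\odot-$. The switch of $\L\otimes\L$ is the identity, since it is so in $\DM_\gm^\eff$. As in \cite[\S 6.5, \S A.2]{kmsy}, we obtain a pseudo-abelian triangulated category
\[\SDM_\gm=\SDM_\gm^\eff[\L^{-1}],\]
whose Hom groups are direct limits along $-\otimes\L$. It inherits $\otimes$, $\odot$, $\delta$ and $\mu$.

\subsection{Supports and purity}
Let $S=(X,\phi)$ and $S'=(X',\phi')$, and let $Z\subset X$, $Z'\subset X'$ be closed. A \emph{map with supports} $(S,Z)\to(S',Z')$ is a morphism of schemes $f:X\to X'$ such that $f^{-1}(Z')\subset Z$, and $\phi\ge\phi'\circ f$ on $f^{-1}(Z')$. No inequality is required elsewhere.

\begin{lemma}\label{l.supp}
The object $M_Z(S)\in\sS$ is functorial for maps with supports, compatibly with the identity $M_Z(S)\odot T=M_{Z\times U}(S\odot T)$ for $T$ with interior $U$. If $f$ is \'etale, $Z=f^{-1}(Z')\iso Z'$ and $\phi=\phi'\circ f$ on $Z$, then $f$ induces an isomorphism.
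\end{lemma}

\begin{proof}
Put $Y=f^{-1}(Z')$. Choose a modulus function $\chi\ge\max(\phi,\phi'_X)$ on $X$ which equals $\phi$ on $Y$; by \eqref{eq.min}, the maximum itself will do. Lemma \ref{l.exc} gives
\[M_Z(S)\to M_Y(S)\osi M_Y(X,\chi)\by{f}M_{Z'}(S').\]
Two choices of $\chi$ are dominated by their maximum, so the composite is independent of the choice. For a second map $g:(S',Z')\to((X'',\phi''),Z'')$, we may use the supports $(gf)^{-1}(Z'')$ and the function $\max(\phi,\phi'_X,\phi''_X)$ to compute both composites, which proves functoriality. The construction commutes with $-\odot T$. The last assertion follows from Lemma \ref{l.exc} and from Lemma \ref{l.cdh} applied to $S'$.
\end{proof}

Now let $X$ be smooth, and let $Z$ be smooth of pure codimension $c$, with normal bundle $N$. Let $D\to\A^1$ be the deformation to the normal cone, and $q:D\to X$ the projection. The scheme $D$ contains $Z\times\A^1$, and has the fibres $i_1:X\to D$ and $i_0:N\to D$. The next lemma adapts the proof of Morel--Voevodsky purity \cite[\S 3.2]{mv}.

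\begin{lemma}\label{l.def}
The maps $M_Z(S)\by{i_1}M_{Z\times\A^1}(D_S)\xleftarrow{i_0}M_Z(N_S)$ are isomorphisms.
\end{lemma}

\begin{proof}
By Lemma \ref{l.cdh} the assertion is Zariski local on $X$. By Lemma \ref{l.supp} it is unchanged if we pass to an \'etale neighbourhood of $Z$, or if we change $\phi$ without changing its restriction to $Z$. Locally, $(X,Z)$ and $(Z\times\A^c,Z\times0)$ have a common \'etale neighbourhood \cite[\S 3.2, Lemma 2.28]{mv}. So we may assume that $S=(Z\times\A^c)_E$ for a signed pair $E$ with interior $Z$. Then $D=Z\times\A^c\times\A^1$ over $Z$, and Proposition \ref{p.basic} (2) concludes.
\end{proof}

Let $T=(U,\psi)$, and let $r:X\to U$ be a morphism such that $\phi\ge\psi\circ r$ on $Z$. By \eqref{eq.min}, the graph $(1,r):(S,Z)\to(X^+\odot T,Z\times U)$ is a map with supports. Using the class $[Z]$ from \eqref{eq.pur}, we define the \emph{cap product}
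\[\kappa(r):M_Z(S)\by{(1,r)}M_Z(X^+)\odot M(T)\by{[Z]\odot1}\L^c\odot M(T).\]

\begin{prop}\label{p.cap}
The morphism $\kappa(r)$ depends only on the restriction of $r$ to $Z$.
\end{prop}

\begin{proof}
The class $[Z\times\A^1]$ on $D$ pulls back to $[Z]$ under $i_0$ and $i_1$. Hence $\kappa(r)=\kappa(rq)\circ i_1$ and $\kappa(rq)\circ i_0=\kappa(rqi_0)$. As $i_0$ is invertible and $qi_0$ factors through $Z$, the claim follows.
\end{proof}

\begin{prop}[compare \cite{mat}]\label{p.gysin}
There is a distinguished triangle
\[M((X-Z)_S)\to M(S)\to\L^c\otimes M(Z_S)\by{+1}.\]
\end{prop}

\begin{proof}
By Lemma \ref{l.def}, it suffices to show that $\kappa(\pi):M_Z(N_S)\to\L^c\odot M(Z_S)$ is invertible, where $\pi:N\to Z$ is the projection. For $Z'\subset Z$ open and $N'=\pi^{-1}(Z')$, the corresponding cap product is the composite of the map of complexes $M_{Z'}(N'_S)\to M_Z(N^+)\odot Z'_S$, natural in $Z'$, with $[Z]\odot1$. So these cap products are compatible with Mayer--Vietoris triangles, and we may assume $N$ trivial. Then $\kappa(\pi)$ is obtained from the isomorphism $M_0^V(\A^c)\iso\L^c$ by applying $-\odot M(Z_S)$.
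\end{proof}

\section{Duality}\label{s3}

\subsection{Evaluation and coevaluation}
Let $T=(U,\phi)$, with $U$ smooth and connected of dimension $d$. Put $W=U\times U$, with projections $p_1,p_2$ and diagonal $\Delta$. From the definition of the sums we get
\[\phi\up(-\phi)\ge\eps_U,\qquad-\eps_U\ge(-\phi)\lo\phi,\qquad\phi\up(-\eps_U)=\phi.\]
By the first inequality, the identity of $W$ is a map with supports $(T\otimes T^\vee,W)\to(W^+,\Delta)$. We define
\[e_T:M(T)\otimes M(T^\vee)\to M_\Delta(W^+)\by{[\Delta]}\L^d.\]

By the second inequality, the diagonal is a morphism $U^-\to T^\vee\odot T$. To use it we need a fundamental class. Choose an integral compactification $j:U\to\ol U$, a birational morphism $\ol U'\to\ol U$ with $\ol U'$ projective and integral, and a finite, generically \'etale morphism $\ol U'\to\P^d$. (In positive characteristic the last one exists by \cite[Th. 1]{ked}.) The image of $\ol U'$ in $\P^d\times\ol U$ is a finite correspondence $\alpha$ from $\P^d$ to $\ol U$. Let $\theta:\L^d\to M((\P^d)^+)$ be the inclusion of the top summand. We define
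\[c_T:\L^d\by{\theta}M((\P^d)^+)\by{\alpha}M(\ol U^+)\by{{}^tj}M(U^-)\to M(T^\vee)\odot M(T).\]
With the same choices, $e_{T^\vee}$ and $c_{T^\vee}$ are obtained from $e_T$ and $c_T$ by switching the factors.

\subsection{The triangle identity}

\begin{prop}\label{p.triangle}
The composite
\begin{multline*}
M(T)\otimes\L^d\by{1\otimes c_T}M(T)\otimes(M(T^\vee)\odot M(T))\\
\by{\delta}(M(T)\otimes M(T^\vee))\odot M(T)\by{e_T\odot1}\L^d\odot M(T)
\end{multline*}
is the switch isomorphism.
\end{prop}

\begin{proof}
\emph{Step 1: changing the projection.} The composite factors through $M(T\otimes U^-)$. From there on it is induced by $(x,y)\mapsto((x,y),y)$ and $[\Delta]\odot 1$. By Lemma \ref{l.supp}, this second part is therefore
\begin{equation}\label{eq.step1}
M(T\otimes U^-)\to M_\Delta(T\otimes U^-)\by{\kappa(p_2)}\L^d\odot M(T).
\end{equation}
The function of $T\otimes U^-$ restricts to $\phi$ on $\Delta$, where $p_1=p_2$. By Proposition \ref{p.cap}, $\kappa(p_2)=\kappa(p_1)$.

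\emph{Step 2: passing to $\ol U$.} Regard $W$ and $\ol W=U\times\ol U$ as $U$-schemes via $p_1$. Then $\Delta$ is closed in $\ol W$, and $\ol W_T=T\otimes\ol U^+$. The correspondence $1\otimes{}^tj$ restricts to an admissible correspondence
\[(\ol W-\Delta)_T\to(W-\Delta)_{T\otimes U^-}.\]
Indeed, let $(x,y)\in(W-\Delta)(K)$. If $\phi(x)\ne0$, both functions take the value $\phi(x)$. If $x,y\in U(\sO)$, both take the value $\eps_{W-\Delta}(x,y)$. In the remaining case the first is $\ge0$ and the second is $-\eps$. We thus have maps of complexes
\[M_\Delta(W_T)\to M_\Delta(\ol W_T)\to M_\Delta(T\otimes U^-),\]
whose composite is induced by the identity of $W$. The first is invertible in $\sS$ by Lemma \ref{l.cdh}. Likewise $M_\Delta(W^+)\iso M_\Delta(\ol W^+)$ in $\sD$, so $[\Delta]$ extends to $M_\Delta(\ol W^+)$. It follows that the composite of $1\otimes{}^tj$ with \eqref{eq.step1} is
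\[M(\ol W_T)\by{(1,p_1)}M_\Delta(\ol W^+)\odot M(T)\by{[\Delta]\odot1}\L^d\odot M(T),\]
since both maps come from maps on $M_\Delta(\ol W_T)$ which restrict to $\kappa(p_1)$ on $M_\Delta(W_T)$. Composing with $1\otimes\alpha$, which is a correspondence over $U$, we obtain
\begin{equation}\label{eq.step2}
M(T\otimes(\P^d)^+)\by{(1,p_1)}M((U\times\P^d)^+)\odot M(T)\by{\gamma\odot1}\L^d\odot M(T),
\end{equation}
where $\gamma=[\Delta]\circ(1\times\alpha)$ is a morphism of $\sD$.

\emph{Step 3: computing $\gamma$.} Let $G\subset U\times\P^d$ be the transpose of $|\alpha|$, restricted to $U$. It is integral and birational to $U$. As $1\times\alpha$ maps the complement of $G$ to the complement of $\Delta$, the class $\gamma$ lifts to a class with supports in $G$. By Proposition \ref{p.basic} (3) and \eqref{eq.pur}, this class is $m[G]$ for some integer $m$.

Over a suitable nonempty \'etale $\P^d$-scheme $Q$, the correspondence $\alpha$ becomes a sum of distinct morphisms $s_i:Q\to U$. On $U\times Q$, our class becomes $\sum_i(1\times s_i)^*[\Delta]$. This is the sum of the graphs of the $s_i$, that is, the pull-back of $[G]$. So $m=1$.

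By the projective bundle formula, $\gamma\circ(1\otimes\theta)$ is the Tate twist of the push-forward of $[G]$ to $U$. This push-forward is $1\in CH^0(U)$, the class of the structural map $p:U^+\to\un$. Hence \eqref{eq.step2}, composed with $1\otimes\theta$, is the twist by $\L^d$ of
\[M(T)\by{\text{diagonal}}M(U^+)\odot M(T)\by{p\odot1}M(T),\]
which is the identity.
\end{proof}

\subsection{Main result}

\begin{thm}\label{t.dual}
The category $(\SDM_\gm,\otimes)$ has internal Homs. Put $A^*=\uHom(A,\un)$.
\begin{enumerate}
\item If $T$ is a smooth signed pair of pure dimension $d$, then $e_T$ induces $M(T^\vee)\otimes\L^{-d}\iso M(T)^*$.
\item For every $A$, the map $A\to A^{**}$ is an isomorphism.
\item For all $A,C$, we have $\uHom(A,C)\simeq C\odot A^*$. In particular $(A\otimes C)^*\simeq A^*\odot C^*$.
\end{enumerate}
\end{thm}

\begin{proof}
The first step is the formal argument of \cite{cs}. Let $T$ be smooth and connected of dimension $d$, and put $A=M(T)$, $A'=M(T^\vee)\otimes\L^{-d}$. Twisting and switching $e_T$ and $c_T$, we get $e:A'\otimes A\to\un$ and $c:\un\to A\odot A'$. To $f:B\otimes A\to C$ and $g:B\to C\odot A'$ we attach
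\begin{align*}
\Phi(f)&:B\by{1\otimes c}B\otimes(A\odot A')\by{\delta}(B\otimes A)\odot A'\by{f\odot1}C\odot A',\\
\Psi(g)&:B\otimes A\by{g\otimes1}(C\odot A')\otimes A\by{\delta}C\odot(A'\otimes A)\by{1\odot e}C.
\end{align*}
Naturality and coherence of $\delta$ give $\Psi\Phi(f)=f\circ(1\otimes t)$ and $\Phi\Psi(g)=(1\odot t')\circ g$. Here $t\in\operatorname{End}(A)$ and $t'\in\operatorname{End}(A')$ are deduced from the composites of Proposition \ref{p.triangle} for $T$ and $T^\vee$, so they are identities. Thus
\begin{equation}\label{eq.adj}
\Psi:\Hom(B,C\odot A')\iso\Hom(B\otimes A,C).
\end{equation}
Taking $C=\un$ proves (1). Applying (1) to $T^\vee$ proves (2) for $A=M(T)$.

By Lemma \ref{l.ind}, $A^*$ now exists for every $A$, and is exact in $A$. The map $\Psi$ is then defined for every $A$, with $A'=A^*$ and $e$ the evaluation, and it is natural in $A$. The objects $A$ for which (2) holds and \eqref{eq.adj} is bijective for all $B,C$ form a thick subcategory. It is stable under Tate twists and contains the $M(T)$, so it is all of $\SDM_\gm$.
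\end{proof}

\section{Comparison with motives with modulus}\label{s4}

In this section we assume (RS1) and (RS2).

\subsection{Main result}
For a bounded complex $C$ in $\SCor$, let $\rho C$ be the complex of presheaves $\sX\mapsto\SCor(\sX,C)$ on $\ulMCor$. Recall that $\ulMDM^\eff$ is the quotient of the derived category of such presheaves by the localising subcategory generated by the Mayer--Vietoris and cube relations \cite[Def. 3.2.4]{kmsy}.

\begin{thm}\label{t.ff}\
\begin{enumerate}
\item If $C$ is acyclic at all effective points, then $\rho C=0$ in $\ulMDM^\eff$.
\item $\rho$ induces a triangulated functor $\sS\to\ulMDM^\eff$. For $A\in\ulMDM_\gm^\eff$ and $C\in\sS$, we have $\rho\iota A\simeq A$ and $\Hom(\iota A,C)\simeq\Hom(A,\rho C)$.
\item The functors $\ulMDM_\gm^\eff\to\SDM_\gm^\eff$ and $\ulMDM_\gm\to\SDM_\gm$ are fully faithful.
\end{enumerate}
\end{thm}

The proof is given in \S\ref{s.proof}.

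\subsection{Stalks}
Let $\sX$ be a modulus pair and $V$ a henselian valuation ring with fraction field $F$. Let $\xi:\Spec V\to\ol\sX$ send the generic point into $\sX^\o$. We define an effective point $P$ by taking for $K$ an algebraic closure of $F$, for $\sO$ the integral closure of $V$ in $K$, and
\[I(\sO')=\{a\mid a\le\phi_\sX(\xi,\sO')\}.\]

\begin{lemma}\label{l.stalk}
For every signed pair $T=(U,\phi)$, evaluation at $\xi$ is an isomorphism
\[\varinjlim\SCor(\sX|Y,T)\iso T_P,\]
where the limit runs over the factorisations of $\xi$ through $Y\in\Sch/\ol\sX$.
\end{lemma}

\begin{proof}
We may restrict to $Y=\Spec A$, with $A\subset V$ a sufficiently large finitely generated $k$-algebra. A relative cycle over an integral scheme is determined by its generic fibre, whence injectivity.

Let $y$ be a closed point of $U_F$ belonging to $T_P$. Its closure in $U_V$ is flat and quasi-finite over $V$, hence finitely presented \cite[I, 3.4.7]{rg}. So, for $A$ large, it comes from compatible closed subschemes $Z_A\subset U_A$, flat and quasi-finite over $A$. They are integral, because their generic fibres are. We must show that one of them is admissible from $\sX|\Spec A$ to $T$.

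Suppose not. By Lemma \ref{l.generic}, for every $A$ there are a valued field $(K_A,\sO_A)$ and a point $(x_A,y_A)\in Z_A(K_A)$, lying over the generic point, which violates the inequality. The function of $\sX|\Spec A$ is then not $+\infty$ at $x_A$. So $x_A$ is given by an embedding $A\subset\sO_A$, and $\phi_\sX(x_A)<\phi(y_A)$.

Let $(K^*,\sO^*)$ be the ultraproduct of the $(K_A,\sO_A)$ for an ultrafilter containing all the sets $\{A\mid A\supset A_0\}$. We get an embedding $V\subset\sO^*$, and a $K^*$-point $y^*$ of $U_F$ lying over $y$. By (M3) the inequality persists: $\phi_\sX(\xi,\sO^*)<\phi(y^*,\sO^*)$. Identify $K$ with the algebraic closure of $F$ in $K^*$. Then $y^*\in U(K)$, and $\sO'=\sO^*\cap K$ contains $\sO$. Thus $\phi(y^*,\sO')\notin I(\sO')$, a contradiction.
\end{proof}

\subsection{Negligible presheaves}

\begin{defn}
A presheaf $H$ on $\ulMCor$ is \emph{negligible} if, for every ls pair $\sX$ and every $a\in H(\sX)$, there is a tower $\sX'\to\sX$ such that $a$ vanishes on a Nisnevich cover of $\ol{\sX}{}'$, endowed with the pulled back modulus.
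\end{defn}

We shall use the following consequence of flattening.
\begin{itemize}
\item[$(*)$] Let $\sX$ be ls, $Y\to\ol\sX$ \'etale and $Y'\to Y$ a tower. There is a tower $\sX'\to\sX$ such that $Y\times_{\ol\sX}\ol{\sX}{}'\to Y$ factors through $Y'$.
\end{itemize}
Indeed, by \cite[I, 5.2.2]{rg} and (RS2), the strict transform of $Y'$ is flat over $\ol{\sX}{}'$ for some tower. It is then flat, proper and birational over $Y\times_{\ol\sX}\ol{\sX}{}'$, hence isomorphic to it.

By $(*)$, negligible presheaves are stable under extensions. They are also stable under subobjects, quotients and direct sums. So the complexes with negligible cohomology form a localising subcategory $\mathcal N$ of the derived category.

\begin{lemma}\label{l.neg}
If $C$ is acyclic at all effective points, then $\rho C\in\mathcal N$.
\end{lemma}

\begin{proof}
Let $\sX$ be ls. By Lemma \ref{l.stalk}, the complex of presheaves $Y\mapsto\SCor(\sX|Y,C)$ on $\Sch/\ol\sX$ has acyclic stalks at all henselian valuation rings. (If the generic point does not map to $\sX^\o$, the stalk is zero.) These rings form a conservative family of points for the cdh topology \cite{gk}. So every cohomology class over $\ol\sX$ vanishes on a cdh cover. Such a cover is refined by a Nisnevich cover of a proper cdh cover \cite[Prop. 5.9]{sv2}, hence, by (RS2), by a Nisnevich cover of a tower.
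\end{proof}

Let $\sX$ be ls, and let $Z\subset\ol\sX$ be a smooth connected centre having normal crossings with $|\sX^\infty|$. Let $Y$ be the blow-up, with exceptional divisor $E$. Kelly and Saito \cite[\S 5]{kesa} proved that the complex of ls pairs
\begin{equation}\label{eq.sbu}
\sX|E\to\sX|Z\oplus\sX|Y\to\sX
\end{equation}
vanishes in $\ulMDM^\eff$ if $Z\not\subset|\sX^\infty|$. If $Z\subset|\sX^\infty|$, then $\sX|Y\to\sX$ is already invertible in $\ulMCor$. Let $\mathcal N_0$ be the localising subcategory generated by the Mayer--Vietoris complexes and the complexes \eqref{eq.sbu}.

\begin{prop}\label{p.bg}
We have $\mathcal N_0=\mathcal N$.
\end{prop}

\begin{proof}
Lemmas \ref{l.cdh} and \ref{l.neg} give $\mathcal N_0\subset\mathcal N$. As $\mathcal N_0$ is generated by compact objects, it suffices to show that a complex $G\in\mathcal N$ which is right orthogonal to $\mathcal N_0$ vanishes \cite[Th. A.3.7]{kmsy}. By (RS1), every modulus pair is isomorphic to an ls pair. We show by induction on $n$ that $G(\sX)$ is acyclic for $\sX$ ls of dimension $n$. By induction and \eqref{eq.sbu}, $G(\sX)\to G(\sX')$ is a quasi-isomorphism for every tower. So it is enough to kill a given class $a\in H^i(G(\sX))$ on some tower.

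The restriction of $G$ to the small Nisnevich site of $\ol\sX$ has the Mayer--Vietoris property, hence satisfies descent \cite[Th. 3.4]{chsw}. This gives a spectral sequence
\[E_2^{p,q}=H^p_\Nis(\ol\sX,\mathcal H^q_\sX)\Rightarrow H^{p+q}(G(\sX)),\qquad0\le p\le n,\]
natural for towers, where $\mathcal H^q_\sX$ is the sheaf associated with $H^q(G)$.

Every element of $E_2^{p,q}$ dies on some tower. Indeed, cohomology commutes with filtered direct limits, so the element comes from a subsheaf $\mathcal H'\subset\mathcal H^q_\sX$ generated by finitely many sections of $H^q(G)$ over \'etale $\ol\sX$-schemes. By negligibility and $(*)$, there is a tower $\pi:\sX'\to\sX$ on which all these sections vanish Nisnevich locally. Then $\pi^{-1}\mathcal H'\to\mathcal H^q_{\sX'}$ is zero.

Hence passing to a suitable tower raises the filtration of $a$ by one. After $n+1$ such steps $a$ vanishes.
\end{proof}

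\subsection{Proof of Theorem \ref{t.ff}}\label{s.proof}
Assertion (1) follows from Lemma \ref{l.neg} and Proposition \ref{p.bg}, since $\mathcal N_0$ vanishes in $\ulMDM^\eff$. In particular $\rho$ kills the relations (LA).

For (CI), let $H=\rho(T\otimes\bcube)$. Tensoring with $\bcube$ and using the multiplication of $\bcube$ gives maps $H(\sX)\to H(\sX\otimes\bcube)$, that is, a map $H\otimes\Z_{\mathrm{tr}}(\bcube)\to H$. It is a homotopy between the identity and the composite of the projection $H\to\rho T$ with the zero section. So $H\to\rho T$ is invertible in $\ulMDM^\eff$.

Now (2) and the effective case of (3) follow from Proposition \ref{p.mcor} and Lemma \ref{l.restr}. Full faithfulness persists after inverting $\L$ \cite[Lemma A.2.1]{kmsy}.\qed

\section{Some applications}\label{s5}

In \S\S\ref{s.triples} and \ref{s.ihom} we assume (RS1) and (RS2). By Theorem \ref{t.ff} and \cite[Prop. 6.5.2]{kmsy}, we may then regard $\MDM_\gm$ as a thick tensor subcategory of $\SDM_\gm$.

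\subsection{Modulus triples}\label{s.triples}

\begin{thm}\label{t.triples}
The category $\TDM_\gm$ is stable under duality, $\otimes$, $\odot$ and $\uHom$. It is the thick subcategory generated by the objects of $\MDM_\gm$ and their duals.
\end{thm}

\begin{proof}
Stability under duality follows from Theorem \ref{t.dual} (1), since $(\ol X,D^+,D^-)^\vee=(\ol X,D^-,D^+)$. By Theorem \ref{t.dual} (2) and (3), the first assertion is reduced to the case of $\otimes$.

Let $S=(\ol X,D^+,D^-)$ be any triple, and $Y$ a smooth scheme over its interior. We claim that $M(Y_S)\in\TDM_\gm$, and argue by induction on $\dim Y$. Choose a smooth compactification $\ol Y$ of $Y$ mapping to $\ol X$. Pulling back $D^\pm$ gives a smooth triple $S'$, whose interior $Y'$ contains $Y$ as a dense open subset, and $Y_S=Y_{S'}$. Stratify $Y'-Y$ by smooth subschemes. Proposition \ref{p.gysin} and the induction hypothesis show that the cone of $M(Y_{S'})\to M(S')$ lies in $\TDM_\gm$. This proves the claim.

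Now let $T_i=(\ol X_i,D_i^+,D_i^-)$, $i=1,2$, be smooth triples with functions $\phi_i$, and let $U$ be the interior of $T_1\otimes T_2$. On $\ol X_1\times\ol X_2$, blow up the scheme-theoretic intersection of $D_1^++D_2^+$ and $D_1^-+D_2^-$. Subtracting the exceptional divisor from the pull-backs of these two divisors makes them disjoint. We obtain a triple $S$ whose interior contains $U$, and whose function on $U$ is the ordinary sum $\phi_1+\phi_2$. This differs from $\phi_1\up\phi_2$ only where $\phi_1=-\phi_2\ne0$, and there the upper sum is $\eps$. Hence $T_1\otimes T_2=U_S$, and the claim applies.

For the second assertion, take a smooth triple. By (RS1) we may assume $\ol X$ smooth without changing the signed pair. Inclusions of interiors and their transposes give a complex
\[(\ol X,D^+,0)\to(\ol X,0,0)\oplus(\ol X,D^+,D^-)\to(\ol X,0,D^-).\]
Its stalk at a point is a direct sum over the closed points $x$ of $\ol X_F$. The reduction of $x\in\ol X(\sO)$ misses one of $D^+,D^-$, and the two arrows which change that divisor are bijective on the parts over $x$. So the complex is locally acyclic. Two of its terms are proper modulus pairs, and the last is dual to one up to a twist.
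\end{proof}

\subsection{Internal Homs in $\MDM_\gm$}\label{s.ihom}
Let $\sX,\sY$ be proper modulus pairs, $\sX$ of pure dimension $d$, and put $U=\sX^\o\times\sY^\o$. Blow up the intersection of the pull-backs of $\sX^\infty$ and $\sY^\infty$ in $\ol\sX\times\ol\sY$, and apply (RS1). We get $B$ and $D^\pm$ as in Theorem \ref{T4}; any such choice will do.

Let $\partial_1,\dots,\partial_r$ be the components of $B-U$ not contained in $|D^+|$. For $J\subset\{1,\dots,r\}$, let $\sB_J$ be the proper modulus pair given by $\bigcap_{i\in J}\partial_i$ and the restriction of $D^+$. We define $M(B,\partial;D^+)\in\MDM_\gm$ as the class of the \v Cech complex
\[\sB_\bullet=\Big[\cdots\to\bigoplus_{|J|=2}\sB_J\to\bigoplus_{|J|=1}\sB_J\to\sB_\emptyset=(B,D^+)\Big],\]
with $\sB_\emptyset$ in degree $0$.

\begin{thm}\label{t.ihom}
The category $\MDM_\gm$ has internal Homs, and
\[\uHom_{\MDM_\gm}(M(\sX),M(\sY))\simeq M(B,\partial;D^+)\otimes\L^{-d}.\]
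\end{thm}

\begin{proof}
The function $\phi$ of $\sX^\vee\odot\sY$ satisfies $\max(\phi,0)=v(D^+)$. So the transpose of $U\subset B-|D^+|$ is admissible, and it defines a map of complexes $\sB_\bullet\to\sX^\vee\odot\sY$. Let $C$ be its cone.

At an effective point, the stalk of a signed pair depends only on the interior and on $\max(\phi,0)$. Decompose the stalk of $C$ over the closed points $x$ of $B_F$ which contribute to $\sB_\emptyset$. For $x\in U$ the summand is $\Z\iso\Z$. For $x\notin U$ it is the augmented chain complex of the nonempty simplex $\{i\mid x\in\partial_i\}$. So $C$ is acyclic at effective points.

By Lemma \ref{l.ideal} and Theorem \ref{t.ff}, $\rho(C\otimes\L^n)=0$ for all $n\ge0$. Hence $\Hom(A,C)=0$ for all $A\in\MDM_\gm$. With Theorem \ref{t.dual} we get, naturally in $A$,
\begin{align*}
\Hom(A,M(B,\partial;D^+)\otimes\L^{-d})&\simeq\Hom(A,M(\sX)^*\odot M(\sY))\\
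&\simeq\Hom(A\otimes M(\sX),M(\sY)).
\end{align*}
This is the formula. The existence of all internal Homs follows from Lemma \ref{l.ind}.
\end{proof}

\begin{cor}
For all $i\in\Z$, we have in $\MDM_\gm$
\[\Hom(M(\sX),M(\sY)[i])\simeq\Hom(\L^d,M(B,\partial;D^+)[i]).\]
\end{cor}

\begin{proof}
Take $A=\un[-i]$ above.
\end{proof}

\subsection{Higher Chow groups with modulus}
Here $k$ is any perfect field. Let $T=(U,\phi)$ be smooth, and let $\phi_m$ be the function of $T\otimes\bcube^{\otimes m}$. Consider the cycles of codimension $n$ on $U\times\A^m$ whose components meet all faces $\{t_i\in\{0,1\}\text{ for }i\in J\}$ properly and satisfy $\phi_m\ge0$. They form a cubical abelian group. Let $CH^n(T,j)$ be the homology of its nondegenerate complex.

For a modulus pair this is Bloch's higher Chow group of the interior. For $T=(\ol X,0,D)$ it is the group $CH^n(\ol X|D,j)$ of Binda and Saito \cite{bs}, after a change of coordinate on $\P^1$; the modulus conditions are compared as in Proposition \ref{p.mcor}.

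\begin{prop}\label{p.chow}
There are cycle class maps
\[CH^n(T,j)\to\Hom_{\SDM_\gm^\eff}(M(T)[j],\L^n).\]
Under resolution of singularities, for modulus pairs $\sX,\sY$ with $\sY$ of pure dimension $d$, they give maps
\[CH^d(\sX\otimes\sY^\vee,j)\to\Hom_{\ulMDM_\gm}(M(\sX)[j],M(\sY)).\]
\end{prop}

\begin{proof}
For $m\le j+1$, choose finite unions $Z_m\subset U\times\A^m$ of such components, stable under inverse images by faces and degeneracies. These choices form a filtered system which exhausts all cycles. Let $\eps_m=\eps_{U\times\A^m}$, and let $\chi_\bullet$ be one of the families $\phi_\bullet$, $\eps_\bullet$, $\max(\phi_\bullet,\eps_\bullet)$. Then $m\mapsto M_{Z_m}(U\times\A^m,\chi_m)$ is a truncated co-cubical object in complexes. Let $Q(\chi_\bullet)$ be the total complex of its nondegenerate summand \cite[Rem. B.1.4]{kmsy}.

By $\bcube$-invariance, the same construction for $\phi_\bullet$ without supports gives $M(T)$. We have $\phi_m\ge\eps_m$ on $Z_m$ by (M1), so Lemma \ref{l.exc} yields
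\[M(T)\to Q(\phi_\bullet)\osi Q(\max(\phi_\bullet,\eps_\bullet))\to Q(\eps_\bullet).\]
The last object comes from $\DM_\gm^\eff$. There, by \eqref{eq.pur}, $\Hom(Q(\eps_\bullet)[j],\L^n)$ is the $j$-th homology of the nondegenerate complex of cycles supported on $Z_\bullet$. Passing to the limit over $Z_\bullet$ gives the first map. The second follows from Theorems \ref{t.dual} and \ref{t.ff}.
\end{proof}

\subsection{The two tensor products differ}

\begin{prop}\label{p.nonrigid}
Let $\operatorname{char}k=0$ and $T=(\P^1,2\infty)$. Then
\[\mu:M(T)\otimes M(T^\vee)\to M(T)\odot M(T^\vee)\]
is not invertible in $\SDM_\gm$. Hence $M(T)$ is not strongly dualisable.
\end{prop}

\begin{proof}
Let $B$ be the blow-up of $\P^1\times\P^1$ at $(\infty,\infty)$. Let $D_1,D_2$ be the strict transforms of $\infty\times\P^1$ and $\P^1\times\infty$, and put $S=(B,2D_1,2D_2)$. The interior of $S$ is $\A^2\cup Z$, where $Z\simeq\mathbf G_m$ lies in the exceptional curve. Put $E=Z_S=(\P^1,2\cdot\infty,2\cdot0)$. As in the proof of Theorem \ref{t.triples}, $T\otimes T^\vee=(\A^2)_S$. The map $\mu$ factors as
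\[T\otimes T^\vee\by{a}S\by{b}T\odot T^\vee,\]
with $a$ the inclusion and $b$ its transpose. The inclusion $i:E\to S$ satisfies $bi=0$.

The curve $Z$ has an open neighbourhood $Z\times\A^1$. By Lemma \ref{l.supp}, the map $M(E)\to M_Z(S)$ is identified with the map $M(E)\to M_Z((Z\times\A^1)_E)$ given by the zero section. It vanishes, because the zero section is homotopic to the unit section. So $i=ai'$ for some $i'$.

Suppose that $\mu\otimes\L^n$ is invertible in $\sS$ for some $n\ge0$. Then $b\otimes\L^n$ is a split epimorphism. Moreover $\mu i'=bi=0$, so $i\otimes\L^n=0$. As in the proof of Theorem \ref{t.ihom}, the complexes
\[E\by{i}S\by{b}T\odot T^\vee,\qquad\un\by{\text{origin}}T\to E\]
are acyclic at effective points. Twist them by $\L^n$ and apply $\rho$. The first gives a distinguished triangle whose first map is zero and whose second map is a split epimorphism. So $\rho(M(E)\otimes\L^n)=0$. The second then shows that $(M(T)/\un)\otimes\L^n=0$ in $\ulMDM^\eff$.

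By the main theorem of \cite{kemi2}, the functor
\[\sX\mapsto H^n\big(\ol\sX,\Omega^n(\log|\sX^\infty|)(\sX^\infty-|\sX^\infty|)\big)\]
on ls pairs is representable in $\ulMDM^\eff$. By the K\"unneth formula, its value on $(M(T)/\un)\otimes\L^n$ is $H^0(\P^1,\sO_{\P^1}(\infty))/k\ne0$, a contradiction.

Finally, under Theorem \ref{t.dual}, $\mu$ is a twist of the canonical map $M(T)\otimes M(T)^*\to\uHom(M(T),M(T))$. This map is invertible for any strongly dualisable object.
\end{proof}

\appendix

\section{Categorical lemmas}\label{sA}

\subsection{Restriction}
Let $\sA$ be an essentially small additive category, with a set $R_\sA$ of bounded complexes. Let $\sT_\sA$ be the pseudo-abelian envelope of the quotient of $K^b(\sA)$ by the thick subcategory generated by $R_\sA$. Let $\hat\sT_\sA$ be the quotient of the derived category of additive presheaves on $\sA$ by the localising subcategory generated by $R_\sA$. By Neeman's theorem, $\sT_\sA\to\hat\sT_\sA$ is fully faithful (see \cite[Th. A.3.9]{kmsy}).

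\begin{lemma}\label{l.restr}
Let $\iota:\sA\to\sB$ be a fully faithful additive functor, and $\rho$ the restriction of presheaves along it. Assume that $\iota R_\sA$ vanishes in $\sT_\sB$ and that $\rho R_\sB$ vanishes in $\hat\sT_\sA$. Then $\iota$ and $\rho$ induce an adjunction $\hat\sT_\sA\rightleftarrows\hat\sT_\sB$ with invertible unit. In particular, $\sT_\sA\to\sT_\sB$ is fully faithful.
\end{lemma}

\begin{proof}
On derived categories, $\rho$ has the left adjoint $L\iota_!$, and both functors preserve direct sums. The unit is invertible on representable presheaves, hence everywhere. By hypothesis both functors preserve the localising subcategories, so they descend to the quotients, together with the unit and the counit.
\end{proof}

\subsection{Internal Homs}

\begin{lemma}\label{l.ind}
Let $\sC\subset\SDM_\gm$ be a thick subcategory containing $\un$ and stable under $\otimes$. For fixed $C$, the objects $A$ such that $\uHom_\sC(A,C)$ exists form a thick subcategory, on which this functor is exact. The same holds with the r\^oles of $A$ and $C$ exchanged.
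\end{lemma}

\begin{proof}
Each step in the construction of $(\SDM_\gm,\otimes)$ can be carried out in stable symmetric monoidal $\infty$-categories. For the inversion of the symmetric object $\L$, see \cite[\S 2]{robalo}. So $\sC$ is the subcategory of compact objects of its ind-completion. The latter has internal Homs, exact in each variable, and $\uHom_\sC(A,C)$ exists precisely when the internal Hom formed there is compact.
\end{proof}

\end{document}
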